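\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of the edge CLT for the log determinant of Laguerre beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the CLT of Collins-Woodfin and Le for $\log|\det(M_n-\gamma)|$, where $M_n$ is a scaled Laguerre beta ensemble, $d_+$ is its upper spectral edge and $\gamma=d_++\sigma_nn^{-2/3}$. The proof uses one integration by parts identity twice, followed by Jensen's inequality. It needs no matrix model and no prior estimate on the eigenvalues. A single argument covers every $\beta>0$ and every real sequence with $\log(1+|\sigma_n|)\ll\sqrt{\log n}$. In particular, the CLT for $\sigma_n$ of constant order, which those authors proved for $\beta=1,2$, holds for all $\beta$.
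\end{abstract}

\section{Introduction}
\subsection{Background}
The log determinant $\log|\det(M_n-\gamma)|$ of a random matrix is the linear statistic of its eigenvalues with test function $\log|\cdot-\gamma|$. When $\gamma$ stays away from the spectrum, its fluctuations are Gaussian and of order one, as in Johansson's CLT for smooth statistics \cite{Joh}. When $\gamma$ approaches the edge, the singularity of the test function makes the fluctuations grow like $\sqrt{\log n}$. Collins-Woodfin and Le \cite{CWL} proved a CLT in this regime for Laguerre beta ensembles. The purpose of this paper is to prove their result by a short and elementary argument.

\vspace{0.1in}
\noindent\textbf{Laguerre beta ensembles:}
Let $\beta>0$ and $n\le m$. We call $M_{n,m}$ an L$\beta$E matrix if the unordered eigenvalues $\mu_1,\dots,\mu_n$ of $M_{n,m}/m$ have joint density
\begin{equation}\label{eq:density}
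p(\mu)\propto\prod_{i<j}|\mu_i-\mu_j|^\beta\prod_{i=1}^n\mu_i^{\frac\beta2(m-n+1)-1}e^{-\beta m\mu_i/2},\qquad\mu\in(0,\infty)^n.
\end{equation}
This is the normalization of the bidiagonal model \cite{DE} used in \cite[Section 2.2]{CWL}. For $\beta=1,2$ it describes real and complex Wishart matrices (LOE and LUE) whose underlying Gaussian entries have variance one.

For $0<\la\le1$, put $d_\pm=(1\pm\la^{1/2})^2$. The Mar\v{c}enko--Pastur law $\rho$ has density $\sqrt{(d_+-u)(u-d_-)}/(2\pi\la u)$ on $[d_-,d_+]$. Its Stieltjes transform is
\begin{equation}\label{eq:MP}
s(w):=\int\frac{\rho(du)}{w-u}=\frac{w+\la-1-\sqrt{(w-d_+)(w-d_-)}}{2\la w},
\end{equation}
where the square root is asymptotic to $w$ at infinity (see \cite[Chapter 3]{BS}). In particular, $\la ws^2-(w+\la-1)s+1=0$. This classical integral is the only fact that we quote from random matrix theory.

\vspace{0.1in}
\noindent\textbf{Motivation and recent related research:}
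Edge CLTs for log determinants arise in testing for a critical spike and in spherical spin glasses at critical temperature; see the introductions of \cite{JKOP,CWL}. For Gaussian beta ensembles they are due to Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP} and to Lambert and Paquette \cite{LP}. Both papers study the recurrence for the minors of a tridiagonal matrix.

The proof in \cite{CWL} follows \cite{JKOP}. It linearizes the recurrence and controls the errors uniformly along it, which gives the CLT for $(\log\log n)^2\ll\sigma_n\ll(\log n)^2$. A second argument reaches bounded $\sigma_n$ for $\beta=1,2$. That argument relies on Tracy--Widom convergence, estimates for the Laguerre kernel, and a relation between the orthogonal and unitary ensembles.

The work closest in method to ours is that of Bourgade, Mody and Pain \cite{BMP}. They use loop equations to prove an optimal local law and a CLT for the log characteristic polynomial, in the bulk and at the edge. Their potentials are analytic on the real line, so their theorem does not include \eqref{eq:density}. Their proof, which treats general potentials, uses a priori large deviation bounds and moments of all orders of the Stieltjes transform. They reach the real axis through a Wegner estimate deduced from the resulting Gaussian tails. See \cite{BH,BSZ} for recent developments of that method.

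\subsection{Main result}
\begin{theorem}[CLT at and near the edge]\label{thm:main}
Fix $\beta>0$ and $0<\la\le1$, and put $\alpha=2/\beta$. Let $M_{n,m}$ be an L$\beta$E matrix with $n\le m$ and $n/m=\la+O(n^{-1})$. Let $\cD_n=\det(M_{n,m}/m-\gamma)$, where $\gamma=d_++\sigma_nn^{-2/3}$ and the real sequence $\sigma_n$ satisfies
\begin{equation}\label{eq:sigma}
\log(1+|\sigma_n|)\ll\sqrt{\log n}.
\end{equation}
Then, in distribution,
\begin{equation}\label{eq:main}
\frac{\log|\cD_n|-C_\la n-\frac{\sigma_nn^{1/3}}{\la^{1/2}(1+\la^{1/2})}+\frac{2(\sigma_n)_+^{3/2}}{3\la^{3/4}(1+\la^{1/2})^2}+\frac{\alpha-1}6\log n}{\sqrt{\frac\alpha3\log n}}\to\mathcal N(0,1),
\end{equation}
where $(\sigma_n)_+=\max(\sigma_n,0)$ and
\[
C_\la=(1-\la^{-1})\log(1+\la^{1/2})+\log(\la^{1/2})+\la^{-1/2}.
\]
\end{theorem}

Condition \eqref{eq:sigma} holds whenever $-\tau<\sigma_n\ll(\log n)^2$ for a fixed $\tau>0$. Thus Theorem \ref{thm:main} contains both Theorem 1.1 and Theorem 1.2 of \cite{CWL}. (For $-\tau<\sigma_n<0$, the term written there with $\sigma_n^{3/2}$ is bounded and does not affect the limit.) It also gives the extension to all $\beta$ anticipated in \cite[Remark 7.1]{CWL}.

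Several ideas in the proof are borrowed. Deriving a CLT from a loop equation is Johansson's method \cite{Joh}, and the Laguerre loop equations are well known \cite{FRW}. From \cite{BMP} we take the overall plan: a local law, a CLT above the real axis, and a Wegner estimate. We also take from there the idea of testing the loop equation against the conjugate of its own quadratic term, which \cite{BMP} traces to Lee and Schnelli \cite{LS}. Stein's method was applied to beta ensembles on the line by Lambert, Ledoux and Webb \cite{LLW}. Our use of Jensen's inequality is a one-dimensional variant of Thoma's isotropic averaging \cite{Tho}.

Three observations make the proof short. First, in the variable $\sqrt\gamma$, a second moment computation controls the imaginary part of the Stieltjes transform on the whole upper half-plane, with no bootstrap and no special treatment of $\la=1$. Second, errors of order one are harmless in \eqref{eq:main}, so higher moments are never needed. Third, the required Wegner estimate follows from moving a single eigenvalue.

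\subsection{Organization of this paper}
Section \ref{sec:setup} fixes notation and proves the loop equation. Section \ref{sec:center} computes the deterministic centering. Section \ref{sec:local} proves the second moment bound, and Section \ref{sec:clt} deduces a CLT slightly above the real axis. Section \ref{sec:axis} descends to the axis and completes the proof.

\section{Set-up and preliminary lemmas}\label{sec:setup}
\subsection{Remarks on notation}
Throughout, $n$ is large. Positive constants $C,c$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $\beta$ and the limit of $n/m$. We write $a_n\ll b_n$ if $a_n/b_n\to0$. For a random variable $Z$, we write $Z=O_1(b)$ if $\EE|Z|\le Cb$. The open upper half-plane is $\CC_+$.

\begin{remark}\label{rem:lambda}
Suppose that we keep $\gamma$ fixed and replace $\la$ by $n/m$. Then $\sigma_n$ changes by at most a constant times $n^{-1/3}$, condition \eqref{eq:sigma} is preserved, and the numerator of \eqref{eq:main} changes by a bounded amount. We therefore set $\la=n/m$ from now on. This ratio stays in a compact subset of $(0,1]$, on which all our estimates are uniform.
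\end{remark}

\subsection{Set-up}
Let $\nu_i=\sqrt{\mu_i}$. For $z\in\CC_+$, write $y=\im z$ and define
\begin{equation}\label{eq:T}
\begin{gathered}
T(z)=\sum_{i=1}^n\frac z{z^2-\mu_i}=\frac12\sum_{i,\pm}\frac1{z\pm\nu_i},\\
T_-(z)=n\int\frac{z\,\rho(du)}{z^2-u},\qquad\Delta=T-T_-.
\end{gathered}
\end{equation}
Both $T$ and $T_-$ have negative imaginary part. By the quadratic equation for $s$, the function $T_-=nzs(z^2)$ is a root of
\[
t^2-At+mn,\qquad A=mz-\frac{m-n}z.
\]
Call the other root $T_+=A-T_-$. Since $\im A\ge my$,
\begin{equation}\label{eq:Tplus}
\im T_+\ge|\im T_-|+my.
\end{equation}
We put
\begin{equation}\label{eq:Q}
B=T_+-T_-,\qquad Q=T^2-AT+mn=(T-T_-)(T-T_+)=\Delta^2-B\Delta.
\end{equation}
By \eqref{eq:Tplus},
\begin{equation}\label{eq:ImB}
0<|\im T_-|\le\im B\le2\im T_+.
\end{equation}

Set $x=\sqrt\gamma$ and $x_+=\sqrt{d_+}=1+\la^{1/2}$. For $y\ge0$, define
\[
L(y)=\sum_{i=1}^n\log|(x+\ii y)^2-\mu_i|-n\int\log|(x+\ii y)^2-u|\,\rho(du).
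\]
We have $L'(y)=-2\im\Delta(x+\ii y)$ and $L(y)\to0$ as $y\to\infty$. Hence
\begin{equation}\label{eq:L}
L(y)=2\int_y^\infty\im\Delta(x+\ii t)\,dt,\qquad y>0.
\end{equation}
We will use the two heights
\[
h=(1+|\sigma_n|)n^{-2/3},\qquad\eta=\frac1{n\sqrt h}.
\]
Note that $|x-x_+|\le h$, that $x\ge1$, and that $\eta\le n^{-2/3}\le h$. By \eqref{eq:sigma},
\begin{equation}\label{eq:scales}
\ell:=\log(1/h)=\tfrac23\log n+o(\sqrt{\log n}),\qquad\log(h/\eta)=o(\sqrt{\log n}).
\end{equation}
The proof has four steps.
\begin{enumerate}
\item We compute the deterministic difference $\log|\cD_n|-L(0)$.
\item We apply the loop equation to $\overline Q$ and obtain a bound on $\Delta$.
\item We apply it to a function of $L(h)$ and obtain a CLT for $L(h)$.
\item We show that $L(h)-L(0)$ is negligible.
\end{enumerate}

\subsection{The loop equation}
Write $\partial_i=\partial/\partial\mu_i$. For non-real $z,w$, let
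\[
K(z,w)=\sum_{i=1}^n\frac{\mu_i}{(z^2-\mu_i)(w^2-\mu_i)}.
\]

\begin{lemma}\label{lem:loop}
Let $F:(0,\infty)^n\to\CC$ be a bounded $C^1$ function with bounded gradient. For every $z\in\CC_+$,
\begin{equation}\label{eq:loop}
\EE\Big[\big(Q(z)+(\alpha-1)K(z,z)\big)F\Big]+\alpha\,\EE\Big[\sum_i\frac{\mu_i}{z^2-\mu_i}\,\partial_iF\Big]=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $v(u)=u/(z^2-u)$. As a function of $\mu_i$, the product $v(\mu_i)Fp$ is locally absolutely continuous and vanishes at $0$ and $\infty$. Its derivative is integrable on $(0,\infty)^n$ because $\beta>0$. Thus $\sum_i\int\partial_i(v(\mu_i)Fp)\,d\mu=0$. By \eqref{eq:density},
\begin{align*}
\frac\alpha p\sum_i\partial_i\big(v(\mu_i)p\big)={}&\alpha\sum_iv'(\mu_i)+\sum_{i\ne j}\frac{v(\mu_i)-v(\mu_j)}{\mu_i-\mu_j}\\
&+\sum_i\frac{m-n+1-\alpha-m\mu_i}{z^2-\mu_i}.
\end{align*}
The difference quotient equals $z^2/((z^2-\mu_i)(z^2-\mu_j))$. So the first two terms add up to $T^2+(\alpha-1)\sum_iz^2(z^2-\mu_i)^{-2}$. The last term equals $-AT+mn-(\alpha-1)\sum_i(z^2-\mu_i)^{-1}$. The total is $Q+(\alpha-1)K(z,z)$, and \eqref{eq:loop} follows.
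\end{proof}

\subsection{The values of \texorpdfstring{$B$}{B} near the edge}
\begin{lemma}\label{lem:B}
There is a constant $r\in(0,1/4)$ such that, for $z\in\CC_+$ with $|z-x_+|\le2r$,
\[
|B(z)|=\Theta\big(n|z-x_+|^{1/2}\big),\qquad\frac{B'(z)}{B(z)}=\frac1{2(z-x_+)}+O(1).
\]
Moreover, $\im B\ge c|B|$ on the sector
\[
\cS=\{z\in\CC_+:\ |z-x_+|\le2r,\ |\re z-x_+|\le2\im z\}.
\]
\end{lemma}
\begin{proof}
We have
\[
B^2=A^2-4mn=n^2(z-x_+)\cdot\frac{(z+x_+)(z^2-d_-)}{\la^2z^2}.
\]
The last factor is analytic near $x_+$ and positive at $x_+$. Choose $r$ so small that, for $|z-x_+|\le2r$, this factor has modulus $\Theta(1)$, derivative $O(1)$, and argument in $[-\frac1{10},\frac1{10}]$. The first two claims follow. On $\cS$, the argument of $z-x_+$ lies in $[\arctan\frac12,\pi-\arctan\frac12]$, so $\arg B^2\in[\frac13,\pi]$. Since $\im B>0$, this gives $\arg B\in[\frac16,\frac\pi2]$.
\end{proof}

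\section{Expressing \texorpdfstring{$\log|\cD_n|$ in terms of $L(0)$}{log|Dn| in terms of L(0)}}\label{sec:center}
\begin{lemma}\label{lem:center}
We have
\[
\log|\cD_n|-L(0)=C_\la n+\frac{\sigma_nn^{1/3}}{\la^{1/2}(1+\la^{1/2})}-\frac{2(\sigma_n)_+^{3/2}}{3\la^{3/4}(1+\la^{1/2})^2}+o(1).
\]
\end{lemma}
\begin{proof}
The left side is $n\Phi(\gamma)$, where $\Phi(w)=\int\log|w-u|\,\rho(du)$. The function $\Phi$ is continuous near $d_+$, since $\rho$ has a bounded density there.

Put $a=\la^{1/2}$ and parametrize $w\in[d_+,\infty)$ by $w=(1+ag)(1+a/g)$, with $0<g\le1$. Then \eqref{eq:MP} reads $s(w)=g/(a(1+ag))$, and so
\[
\frac{d\Phi}{dg}=\frac{g^2-1}{g(1+ag)},\qquad\Phi=\frac ga+\log\frac ag+(1-\la^{-1})\log(1+ag).
\]
The constant of integration is fixed by $\Phi(w)-\log w\to0$ as $g\to0$. Taking $g=1$ gives $\Phi(d_+)=C_\la$.

For $w\in\CC_+$ near $d_+$, formula \eqref{eq:MP} gives
\[
s(w)=\frac1{a(1+a)}-\frac{(w-d_+)^{1/2}}{a^{3/2}(1+a)^2}+O(|w-d_+|).
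\]
Integrate from $d_+$ to $w$, take real parts, and let $w\to\gamma$. Since $\re(w-d_+)^{3/2}\to(\sigma_n)_+^{3/2}/n$, we obtain the lemma with error $O(\sigma_n^2n^{-1/3})$.
\end{proof}

\section{Uniform bounds for \texorpdfstring{$\Delta$}{Delta}}\label{sec:local}
\begin{proposition}\label{prop:local}
With $y=\im z$,
\begin{align}
\EE|\im\Delta(z)|^2&\le\frac{9(\alpha+1)^2}{y^2(1+y^2)}&&\text{for all }z\in\CC_+,\label{eq:localIm}\\
\EE|\Delta(z)|^2&\le\frac C{y^2}&&\text{for all }z\in\cS.\label{eq:local}
\end{align}
\end{proposition}
\begin{proof}
Let $\Lambda$ be the smaller and $U$ the larger of $|T-T_-|$ and $|T-T_+|$. These are bounded random variables, and
\begin{equation}\label{eq:LU}
|Q|=\Lambda U,\qquad|2T-A|\le2U,\qquad U\le\Lambda+|B|\le3U.
\end{equation}
Taking imaginary parts and using \eqref{eq:Tplus}, we get
\[
|T-T_+|\ge|\im T|+|\im T_-|+my.
\]
This shows that $|\im\Delta|\le\Lambda$. Since $|\im T|\le n/y\le m/y$, it also shows that $U\ge(1+y^2)|\im T|$.

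Put $\delta=y^{-1}(1+y^2)^{-1/2}$. From the identity $|\im T|=y\sum_i(|z|^2+\mu_i)|z^2-\mu_i|^{-2}$ we deduce
\[
|K(z,z)|\le\sum_i\frac{\mu_i}{|z^2-\mu_i|^2}\le\frac{|\im T|}y\le y\delta^2U\le\delta U.
\]
Next, $\partial_iQ=(2T-A)z(z^2-\mu_i)^{-2}$, and $|z/(z^2-\mu_i)|\le1/y$ by \eqref{eq:T}. Hence
\[
\Big|\sum_i\frac{\mu_i}{z^2-\mu_i}\,\partial_i\overline Q\Big|\le\frac{2U}y\sum_i\frac{\mu_i}{|z^2-\mu_i|^2}\le2\delta^2U^2.
\]
Lemma \ref{lem:loop} with $F=\overline Q$ now gives
\[
\EE[\Lambda^2U^2]\le\EE\big[(|\alpha-1|\delta\Lambda+2\alpha\delta^2)U^2\big]\le\tfrac12\EE[\Lambda^2U^2]+\tfrac12(\alpha+1)^2\delta^2\,\EE U^2.
\]
Thus $\EE[\Lambda^2U^2]\le(\alpha+1)^2\delta^2\,\EE U^2$. Two increasing functions of the same real random variable have nonnegative covariance. Applying this to $\Lambda$ and using \eqref{eq:LU}, we find
\[
\EE\Lambda^2\cdot\EE(\Lambda+|B|)^2\le\EE\big[\Lambda^2(\Lambda+|B|)^2\big]\le9(\alpha+1)^2\delta^2\,\EE(\Lambda+|B|)^2.
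\]
Therefore $\EE\Lambda^2\le9(\alpha+1)^2\delta^2$, which proves \eqref{eq:localIm}.

On $\cS$, Lemma \ref{lem:B} and \eqref{eq:ImB} give $|B|\le C\im T_+\le C|T-T_+|$. So $|\Delta|\le|T-T_+|+|B|\le C|T-T_+|$. It follows that $|\Delta|\le C\Lambda$, which proves \eqref{eq:local}.
\end{proof}

\section{CLT for \texorpdfstring{$L(h)$}{L(h)}}\label{sec:clt}
Let $z_0=x+\ii h$, which belongs to $\cS$. The errors in this section are measured by
\[
\ve(y)=y^{-1/2}+h^{1/2}y^{-3/2},\qquad\text{for which}\quad\int_{2h}^r\ve(y)\,dy=O(1).
\]
We first estimate the terms that will appear in the loop equation.

\begin{lemma}\label{lem:terms}
Let $z=x+\ii y$ with $2h\le y\le r$, and let $w\in\{z_0,\bar z_0\}$. Then
\begin{gather*}
\frac{\Delta(z)^2}{B(z)}=O_1(\ve(y)),\qquad\frac{K(z,z)}{B(z)}=\frac1{8\ii y}+O_1(\ve(y)),\\
\frac{K(z,w)}{B(z)}=\frac1{4\ii y}+O_1(\ve(y)).
\end{gather*}
\end{lemma}
\begin{proof}
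The closed disc with center $z$ and radius $y/2$ lies in $\cS$. By \eqref{eq:local} and Cauchy's integral formula, $\Delta=O_1(y^{-1})$, while $\Delta^2$ and $\Delta'$ are $O_1(y^{-2})$. Lemma \ref{lem:B} gives $|B|=\Theta(n\sqrt y)$. Since $n^{-1}\le h^{3/2}$, each of
\[
1,\qquad y^{-1/2},\qquad hy^{-2},\qquad n^{-1}y^{-5/2}
\]
is at most $\ve(y)$. In particular, the first claim holds.

For non-real $\zeta$, let $\Psi(\zeta)=m\zeta^2-m+n-2\zeta T(\zeta)$, with $T$ given by \eqref{eq:T}. Then $\Psi(\bar\zeta)=\overline{\Psi(\zeta)}$, and $\Psi=\zeta(B-2\Delta)$ on $\CC_+$. Since $\zeta T(\zeta)=n+\sum_i\mu_i/(\zeta^2-\mu_i)$,
\[
K(z,w)=-\frac m2+\frac{\Psi(z)-\Psi(w)}{2(z^2-w^2)},\qquad K(z,z)=-\frac m2+\frac{\Psi'(z)}{4z}.
\]
The second formula and Lemma \ref{lem:B} give
\[
\frac{K(z,z)}B=\frac{B'}{4B}+\frac1{4z}-\frac{m+\Delta'+\Delta/z}{2B}=\frac1{8(z-x_+)}+O_1(\ve(y)).
\]
As $(z-x_+)^{-1}=(\ii y)^{-1}+O(hy^{-2})$, this is the second claim. The first formula gives
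\[
\frac{K(z,w)}{B(z)}=\frac1{4(z-w)}+\frac1{4(z+w)}-\frac m{2B(z)}-\frac{2z\Delta(z)+\Psi(w)}{2(z^2-w^2)B(z)}.
\]
Here $z-w=\ii(y\mp h)$, so the first term is $(4\ii y)^{-1}+O(hy^{-2})$. The next two terms are $O(y^{-1/2})$. By Lemma \ref{lem:B} and \eqref{eq:local} at $z_0$, the numerator of the last term is $O_1(n\sqrt h+h^{-1})=O_1(n\sqrt h)$. Its denominator has modulus at least $cny^{3/2}$. This proves the third claim.
\end{proof}

\begin{proposition}\label{prop:clt}
In distribution,
\[
\frac{L(h)+\frac{\alpha-1}6\log n}{\sqrt{\frac\alpha3\log n}}\to\mathcal N(0,1).
\]
\end{proposition}
\begin{proof}
Write $X=L(h)$, so that $\partial_iX=-\re(z_0^2-\mu_i)^{-1}$. Let $f$ be a real $C^1$ function with $\|f\|:=\sup|f|+\sup|f'|<\infty$. By \eqref{eq:Q} and Lemma \ref{lem:loop} with $F=f(X)$,
\[
\EE[\Delta f(X)]=\EE\Big[\frac{\Delta^2+(\alpha-1)K(z,z)}Bf(X)\Big]-\frac\alpha2\EE\Big[\frac{K(z,z_0)+K(z,\bar z_0)}Bf'(X)\Big].
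\]
Insert Lemma \ref{lem:terms} and take imaginary parts. For $2h\le y\le r$, we get
\[
\EE[2\im\Delta(x+\ii y)f(X)]=-\frac{\alpha-1}{4y}\EE f(X)+\frac\alpha{2y}\EE f'(X)+O(\ve(y)\|f\|).
\]
By \eqref{eq:L} and \eqref{eq:localIm}, $X$ is integrable and $X=2\int_{2h}^r\im\Delta(x+\ii y)\,dy+O_1(1)$. Integrating in $y$ therefore gives an approximate form of Stein's identity:
\begin{equation}\label{eq:stein}
\EE\Big[\Big(X+\frac{\alpha-1}4\ell\Big)f(X)\Big]=\frac{\alpha\ell}2\,\EE f'(X)+O(\|f\|).
\end{equation}

Let $Y=(X+\frac{\alpha-1}4\ell)/\sqrt{\alpha\ell/2}$ and $\psi(t)=\EE e^{\ii tY}$. Applying \eqref{eq:stein} to $\cos(tY)$ and $\sin(tY)$ yields
\[
\psi'(t)=-t\psi(t)+O\big((1+|t|)\ell^{-1/2}\big).
\]
So the derivative of $e^{t^2/2}\psi(t)$ tends to zero locally uniformly, and $\psi(t)\to e^{-t^2/2}$. Thus $Y\to\mathcal N(0,1)$, and \eqref{eq:scales} completes the proof.
\end{proof}

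\section{Extension all the way to the real axis}\label{sec:axis}
By \eqref{eq:L}, \eqref{eq:localIm} and \eqref{eq:scales},
\begin{equation}\label{eq:heta}
\EE|L(h)-L(\eta)|\le C\log(h/\eta)=o(\sqrt{\log n}).
\end{equation}
It remains to compare $L(\eta)$ with $L(0)$. For this we use a smoothed count of the points near $x$,
\[
N=\sum_{i,\pm}\frac{\eta^2}{(x\pm\nu_i)^2+\eta^2}=2\eta|\im T(x+\ii\eta)|.
\]
For $0<y\le\eta$, Lemma \ref{lem:B} and \eqref{eq:ImB} give
\begin{equation}\label{eq:ImTminus}
|\im T_-(x+\ii y)|\le|B(x+\ii y)|\le Cn\sqrt h=C/\eta.
\end{equation}
Together with \eqref{eq:localIm}, this shows that $\EE N\le C$. The following Wegner-type estimate excludes points much closer to $x$ than $\eta$.

\begin{lemma}\label{lem:wegner}
For all $0<\theta\le1$ and $R\ge1$,
\[
\PP\Big(\min_i|\nu_i-x|\le\theta\eta,\ N\le R\Big)\le C\theta e^{CR}.
\]
\end{lemma}
\begin{proof}
Conditionally on $\nu_2,\dots,\nu_n$, the density of $\nu_1$ on $(0,\infty)$ is
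\[
q(u)\propto e^{-V(u)}\prod_{j\ge2,\,\pm}|u\pm\nu_j|^\beta,\qquad V(u)=\frac{\beta m}2u^2-\big(\beta(m-n+1)-1\big)\log u.
\]
Note that $|V''|\le Cn$ on $[\frac12,\infty)$ and that $n\eta^2\le1$. Let $N_1\le N$ be the sum defining $N$ with the terms $i=1$ removed. It depends only on $\nu_2,\dots,\nu_n$.

The function $k(b)=\frac12\int_{-1}^1\log|1+t/b|\,dt$ is continuous for real $b\ne0$ and tends to $+\infty$ as $b\to0$. It is $O(b^{-2})$ at infinity, because the term linear in $t$ integrates to zero. Hence $k(b)\ge-C/(1+b^2)$. If $|u-x|\le\eta$ and $q(u)>0$, then
\begin{align*}
\frac12\int_{-1}^1\log\frac{q(u+\eta t)}{q(u)}\,dt&\ge-Cn\eta^2+\beta\sum_{j\ge2,\,\pm}k\Big(\frac{u\pm\nu_j}\eta\Big)\\
&\ge-C(1+N_1).
\end{align*}
In the last step we used $(x\pm\nu_j)^2+\eta^2\le3((u\pm\nu_j)^2+\eta^2)$. On the event $N_1\le R$, Jensen's inequality therefore gives
\[
q(u)\le\frac{e^{CR}}{2\eta}\int_{x-2\eta}^{x+2\eta}q(t)\,dt\qquad\text{for all }|u-x|\le\eta.
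\]
Integrate over $|u-x|\le\theta\eta$ and take expectations, to obtain
\[
\PP(|\nu_1-x|\le\theta\eta,\ N\le R)\le\theta e^{CR}\,\PP(|\nu_1-x|\le2\eta).
\]
By symmetry, the same holds for every $\nu_i$. Summing over $i$ proves the lemma, since $\#\{i:|\nu_i-x|\le2\eta\}\le5N$ and $\EE N\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the definition of $L$, almost surely
\[
L(\eta)-L(0)=\frac12\sum_{i,\pm}\log\Big(1+\frac{\eta^2}{(x\pm\nu_i)^2}\Big)-2\int_0^\eta|\im T_-(x+\ii y)|\,dy.
\]
The integral is $O(1)$ by \eqref{eq:ImTminus}. By Markov's inequality and Lemma \ref{lem:wegner}, outside an event of probability at most $C/R+C\theta e^{CR}$ we have $N\le R$ and $|x\pm\nu_i|>\theta\eta$ for all $i$. In that case,
\[
0\le\sum_{i,\pm}\log\Big(1+\frac{\eta^2}{(x\pm\nu_i)^2}\Big)\le\sum_{i,\pm}\frac{\eta^2}{(x\pm\nu_i)^2}\le(1+\theta^{-2})R.
\]
Choosing first $R$ large and then $\theta$ small shows that the sequence $L(\eta)-L(0)$ is tight. With \eqref{eq:heta}, it follows that $(L(h)-L(0))/\sqrt{\log n}\to0$ in probability. Proposition \ref{prop:clt} thus holds with $L(0)$ in place of $L(h)$, and Lemma \ref{lem:center} gives \eqref{eq:main}.
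\end{proof}

\end{document}
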